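\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\parti}{\mathcal{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A honeycomb inequality for unequal eigenvalues]{A honeycomb inequality for spectral partitions with unequal eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a packing inequality for disjoint planar open sets whose first Dirichlet eigenvalues may all be different. It holds with equality for the regular honeycomb and requires no convexity, connectedness or regularity of the sets. We deduce that the honeycomb is asymptotically optimal for the partition energy $(1-\eps)\cdot\mathrm{mean}+\eps\cdot\max$ of the first eigenvalues whenever $2\pi/(3\sqrt3)-1=0.2091\ldots\le\eps\le1$. The case $\eps=1$ is a recent theorem of Zhang, on whose single-cell inequality the proof is built. The case $\eps=0$ is the conjecture of Caffarelli and Lin, which we do not settle. We also give two-sided bounds for a finite number of cells, and show that the cells of nearly optimal partitions are balanced and isotropic on average.
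\end{abstract}

\maketitle

\section{Introduction}

Divide a planar domain $\Omega$ into $k$ cells and take the $p$-mean $\Lambda_p$ of their first Dirichlet eigenvalues. The \emph{hexagonal conjecture} predicts that the least possible value is asymptotic to $\Gamma k/|\Omega|$ as $k\to\infty$, where $\Gamma\approx18.59$ is the first eigenvalue of the regular hexagon of unit area. It is attributed to van den Berg and, for the arithmetic mean $\Lambda_1$, to Caffarelli and Lin \cite{CL}; see \cite[\S~10.9]{BNH}.

Our starting point is the paper \cite{HKMP} of Hofmann, Kennedy, Mugnolo and Pl\"umer, who established the counterpart of this conjecture on metric graphs. They obtained two-sided bounds on the minimal energies, a Weyl-type law for every $p$, and control of the optimal partitions themselves. In \cite[Remark~3.4]{HKMP} they single out the planar problem as one of the main open questions of the subject.

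In the plane, the Faber--Krahn inequality gives a lower bound with $\pi j_{0,1}^2\approx18.17$ in place of $\Gamma$. Bourgain \cite{Bo} and Steinerberger \cite{St} obtained small improvements, and Geng and Lin \cite{GL} showed that the limit for $\Lambda_1$ exists and is independent of the domain. For convex cells, Bucur, Fragal\`a, Velichkov and Verzini \cite{BFVV} reduced the question to a Faber--Krahn inequality for polygons, which has now been proved by Wang \cite{Wa} and Li \cite{Li}. For arbitrary cells, Zhang \cite{Zh} has recently proved the conjecture for the maximum $\Lambda_\infty$.

For $\Lambda_\infty$ one may shrink the cells until they all have the same eigenvalue, and this is the first step in \cite{Zh}. The step is not available for an energy which sees every eigenvalue, since one must then show that it does not pay to enlarge some cells at the expense of others. Applying Zhang's theorem to subfamilies does not show this. In a square it gives only that the $j$-th smallest eigenvalue is at least $\Gamma j/|\Omega|$, which is compatible with $\Lambda_1\sim\Gamma k/(2|\Omega|)$.

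Here we prove a honeycomb inequality in which each cell is counted according to its own eigenvalue. Set
\begin{equation}\label{eq:eps0}
\eps_0:=\frac{2\pi}{3\sqrt3}-1=0.2091\ldots
\end{equation}
If disjoint open subsets of a square $\Omega$ have first eigenvalues $\ell_1,\ldots,\ell_k\le\Lambda$, then we show that
\[
\sum_{i=1}^k\frac{1}{\ell_i\bigl(1+\eps_0(1-\ell_i/\Lambda)\bigr)}\le\frac{|\Omega|}{\Gamma}.
\]
The hexagonal asymptotics follow for $(1-\eps)\Lambda_1+\eps\Lambda_\infty$, for all $\eps\in[\eps_0,1]$. For $\eps<1$ these energies are strictly increasing in the eigenvalue of each cell. We know of no earlier sharp result for an energy of this kind with unrestricted cells.

Two limitations should be stated at the outset. Firstly, we do not reach $\eps=0$, so the Caffarelli--Lin conjecture remains open. Secondly, we use results of the preprint \cite{Zh}, parts of whose proofs are computer-assisted. They are stated in Section~\ref{sec:prelim} and are not reproved here.

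Zhang compares subsets of a cell with convex polygons, putting a price on area and a charge on each side beyond the sixth, and then averages over the price. The charge is an area, calibrated for cells of eigenvalue one. Euler's formula requires the same charge in all cells, so a larger cell is charged too little for its size. The new step is to compensate for this by raising the price along an explicit homeomorphism of $(0,1)$. Classical results on approximation by hexagons tell us how far the price must be raised. The effect on the average is controlled by the concavity of the squared normal derivative of the hexagonal ground state.

The main results are stated in Section~\ref{sec:main}. The lower bounds are proved in Section~\ref{sec:lower}, the upper bound in Section~\ref{sec:upper}, and the statement on nearly optimal partitions in Section~\ref{sec:behaviour}. Section~\ref{sec:example} shows that the inequality above fails without a correction term. An appendix lists the geometric inequalities we need.

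\section{Planar partitions and the cell functional}\label{sec:prelim}

Let $\Omega\subset\R^2$ be nonempty, bounded and open. A \emph{$k$-partition} of $\Omega$ is a family $\parti=\{D_1,\ldots,D_k\}$ of pairwise disjoint nonempty open subsets, called \emph{cells}. They need not be connected or cover $\Omega$. Writing $\lambda_1(D)$ for the first Dirichlet eigenvalue of $D$, we put
\[
\Lambda_p(\parti)=\Bigl(\frac1k\sum_{i=1}^k\lambda_1(D_i)^p\Bigr)^{1/p}\quad(1\le p<\infty),\qquad
\Lambda_\infty(\parti)=\max_i\lambda_1(D_i).
\]
For $\eps\in[0,1]$ we consider the energies
\[
\Lambda_{p,\eps}(\parti)=(1-\eps)\Lambda_p(\parti)+\eps\Lambda_\infty(\parti),\qquad
\mathcal L_{k,p,\eps}(\Omega)=\inf_{\parti}\Lambda_{p,\eps}(\parti),
\]
where the infimum is over all $k$-partitions of $\Omega$. We shall also use
\[
\omega(\delta)=\bigl|\{x\in\R^2:\dist(x,\partial\Omega)<\delta\}\bigr|,
\qquad
\lambda_{\rm aff}(D)=\inf_{A\in SL_2(\R)}\lambda_1(AD).
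\]
By the Faber--Krahn inequality, $0<\lambda_{\rm aff}(D)\le\lambda_1(D)$ for every bounded cell $D$.

The rest of this section is taken from \cite[\S~1]{Zh}. For a planar convex body $K$, a \emph{price} $q\in(0,1)$ and a \emph{charge} $\kappa\ge0$, let
\begin{equation}\label{eq:M}
M_\kappa(q,K)=\sup_P\bigl\{|K\cap P|-q|P|-\kappa\,(n(P)-6)\bigr\}.
\end{equation}
Here $P$ ranges over the compact convex polygons with nonempty interior, and $n(P)$ is the number of sides. Small triangles, together with $|K\cap P|\le\min\{|K|,|P|\}$, show that
\begin{equation}\label{eq:Mbounds}
3\kappa\le M_\kappa(q,K)\le(1-q)|K|+3\kappa .
\end{equation}
As a supremum of affine functions, $M_\kappa(q,K)$ is convex in $(q,\kappa)$, and hence continuous for $\kappa>0$. For a bounded open set $D$ let
\[
F_\kappa(q,D)=\sup_{\{U_j\}}\sum_j\bigl(|U_j|-M_\kappa(q,\conv\overline{U_j})\bigr).
\]
The supremum is over all finite, possibly empty, families of disjoint nonempty connected open subsets of $D$. Thus $F_\kappa(q,D)$ is nonnegative, increasing in $D$ and invariant under $SL_2(\R)$. It is lower semicontinuous in $(q,\kappa)$ for $\kappa>0$, and it scales according to
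\begin{equation}\label{eq:scaling}
F_{s\kappa}(q,\sqrt s\,D)=s\,F_\kappa(q,D),\qquad s>0.
\end{equation}

The charge used in \cite{Zh} is
\begin{equation}\label{eq:charge}
c(q)=\pi q(1-q)\zeta(q),\qquad\zeta(q)=0.2545-0.0695\,(1-q)^2 .
\end{equation}
Let $u_H$ be a positive first eigenfunction of the regular hexagon $H$ of side length one. For $|l|<\frac12$, let $\chi(l)>0$ be its inward normal derivative on a side, at signed distance $l$ from the midpoint. Define
\begin{equation}\label{eq:W}
W(q)=-\frac{d}{dq}\,\frac{\chi(q/2)^2}{\int_0^1\chi(v/2)^2\,dv},
\qquad
Z(D)=\int_0^1W(q)\,F_{c(q)}(q,D)\,dq .
\end{equation}
Our $Z$ is $\pi\mathcal Z$ in the notation of \cite{Zh}.

\begin{proposition}[Zhang \cite{Zh}]\label{prop:zhang}\leavevmode
\begin{enumerate}[(1)]
\item $W>0$ on $(0,1)$, and $\int_0^1qW(q)\,dq=1$.
\item If $V$ is a smooth bounded connected domain with $\lambda_1(V)=1$, then $Z(V)\ge\Gamma$.
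\item The function $u_H^{2/3}$ is concave on $H$.
\item If $D$ is open and $\lambda_1(D)<s$, then $D$ contains a smooth bounded connected domain $V$ with $\lambda_1(V)=s$.
\item Let $U_1,\ldots,U_l$ be disjoint nonempty connected open subsets of a convex polygon $\Omega$ with at most six sides, and let $\delta>0$. After relabelling, there exist $m\le l$, convex bodies $C_j\subset\conv\overline{U_j}$, and convex polygons $P_j$ with pairwise disjoint interiors and $C_j\subset P_j\subset\overline\Omega$, for $j\le m$, such that
\[
\Bigl|\bigcup_{j\le l}U_j\setminus\bigcup_{j\le m}C_j\Bigr|<\delta,
\qquad\sum_{j\le m}n(P_j)\le6m .
\]
\end{enumerate}
\end{proposition}

In \cite{Zh}, part (1) is stated at (1.6)--(1.7), and parts (2), (3) and (4) are contained in Proposition~A, Proposition~B and Lemma~1, respectively. Part (5) is the geometric step in the proof of Lemma~2 there. It rests on a result of Heppes and on Euler's formula, and involves no eigenvalues. We also use the bounds $5.917\,\pi<\Gamma<5.91747\,\pi$ from \cite[(1.7)]{Zh}.

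\section{Main results: the honeycomb inequality and the optimal energies}\label{sec:main}

For $0<\ell\le\Lambda$ write
\[
\psi_\Lambda(\ell)=\ell\,\bigl(1+\eps_0(1-\ell/\Lambda)\bigr).
\]

\begin{theorem}\label{thm:main}
Let $D_1,\ldots,D_k$ be pairwise disjoint nonempty bounded open subsets of $\R^2$. Let $\ell_i$ and $\Lambda$ be numbers with $\lambda_{\rm aff}(D_i)\le\ell_i\le\Lambda$ for all $i$. Then
\begin{equation}\label{eq:main}
\sum_{i=1}^k\frac1{\psi_\Lambda(\ell_i)}\le\frac{\mathcal A}{\Gamma}
\end{equation}
in each of the following cases.
\begin{enumerate}[(1)]
\item The $D_i$ lie in a convex polygon of area $\mathcal A$ with at most six sides.
\item All translates of the $D_i$ under a lattice of covolume $\mathcal A$ are pairwise disjoint.
\item The $D_i$ lie in a bounded open set $\Omega$, and $\mathcal A=|\Omega|+\omega\bigl(\frac54\sqrt{\Gamma/\Lambda}\bigr)$.
\end{enumerate}
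In case \emph{(2)} the regular hexagonal tiling, with $\ell_i=\Lambda=\lambda_1(D_i)$, gives equality.
\end{theorem}

\begin{corollary}\label{cor:main}
In each case of Theorem~\ref{thm:main},
\begin{equation}\label{eq:mean}
\frac{1-\eps_0}{k}\sum_{i=1}^k\ell_i+\eps_0\Lambda\ge\frac{\Gamma k}{\mathcal A},
\end{equation}
and, for all $0\le\gamma\le1-\eps_0=0.7908\ldots$,
\begin{equation}\label{eq:riesz}
\sum_{i=1}^k\Bigl(\frac{\Lambda}{\ell_i}\Bigr)^{\gamma}\le\frac{\Lambda\mathcal A}{\Gamma}.
\end{equation}
The constant $\Gamma$ is optimal in both inequalities.
\end{corollary}

For $\gamma=0$, inequality \eqref{eq:riesz} is Zhang's bound on the number of cells. Next we give the two-sided bounds and the resulting Weyl-type law.

\begin{theorem}\label{thm:weyl}
Let $\Omega$ be bounded and open, let $p\in[1,\infty]$ and $\eps\in[\eps_0,1]$, and put $\delta_k=2\sqrt{|\Omega|/k}$. Then
\begin{equation}\label{eq:twosided}
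\frac{\Gamma k}{|\Omega|+\omega(\delta_k)}\le\mathcal L_{k,p,\eps}(\Omega)\le\frac{\Gamma k}{|\Omega|-\omega(\delta_k)} .
\end{equation}
The lower bound holds for all $k\geq1$, and the upper bound whenever $\omega(\delta_k)<|\Omega|$. In particular, if $|\partial\Omega|=0$, then
\[
\lim_{k\to\infty}\frac{\mathcal L_{k,p,\eps}(\Omega)}k=\frac{\Gamma}{|\Omega|}.
\]
If $\Omega$ is Lipschitz, then $\mathcal L_{k,p,\eps}(\Omega)=\Gamma k/|\Omega|+\mathcal O(\sqrt k)$ as $k\to\infty$.
\end{theorem}

Our last result concerns the partitions themselves. Given a cell $D$, choose an $L^2$-normalised first eigenfunction $u$, and let $s_1,s_2$ be the eigenvalues of the matrix $\int_D\nabla u\otimes\nabla u$. We call
\[
a(D)=\frac{|s_1-s_2|}{s_1+s_2}
\]
the \emph{anisotropy} of $D$. It vanishes for a regular hexagon.

\begin{theorem}\label{thm:behaviour}
Let $\Omega$ be a bounded Lipschitz domain, $p\in[1,\infty]$ and $\eps\in(\eps_0,1]$. Suppose that the $k$-partitions $\parti_k$ satisfy $\Lambda_{p,\eps}(\parti_k)\le\mathcal L_{k,p,\eps}(\Omega)+\mathcal O(\sqrt k)$. Then, as $k\to\infty$,
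\[
\frac1k\sum_{D\in\parti_k}\Bigl(1-\frac{\lambda_1(D)}{\Lambda_\infty(\parti_k)}\Bigr)=\mathcal O(k^{-1/2}),
\qquad
\frac1k\sum_{D\in\parti_k}a(D)^2=\mathcal O(k^{-1/2}).
\]
\end{theorem}

\section{Lower bounds}\label{sec:lower}

\subsection{Trading charge for price}

We first bound the effect of removing the charge altogether. Put
\[
e(q)=\min\Bigl\{\eps_0,\frac{2q}5\Bigr\}.
\]

\begin{lemma}\label{lem:hexagon}
For every convex body $K$, every $q\in(0,1)$ and every $\kappa\ge0$,
\[
M_0(q,K)\le\bigl(1+e(q)\bigr)\,M_\kappa(q,K).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Mbounds}, $M_0(q,K)\le(1-q)|K|$. For a polygon with at most six sides, the term $-\kappa(n(P)-6)$ in \eqref{eq:M} is nonnegative. The inscribed polygon of Proposition~\ref{prop:classical}(1) therefore gives
\[
M_\kappa(q,K)\ge\frac{(1-q)|K|}{1+\eps_0},
\]
which proves the claim when $e(q)=\eps_0$.

Otherwise $q<5\eps_0/2<0.525$. Since $2/\sqrt3<1.155$, the circumscribed polygon of Proposition~\ref{prop:classical}(2) gives $M_\kappa(q,K)\ge(1-1.155q)|K|$. For these $q$ we have
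\[
(1+0.4q)(1-1.155q)=1-q+q\,(0.245-0.462q)\ge1-q,
\]
and the claim follows again.
\end{proof}

Now fix $s\in(0,1]$ and define
\[
\sigma(q)=1+(1-s)\,e(q),\qquad T(q)=1-\frac{1-q}{\sigma(q)} .
\]
The function $\sigma$ is Lipschitz and nondecreasing, with $\sigma(0)=1$. Hence $T(0)=0$, $T(1)=1$ and
\begin{equation}\label{eq:T}
T(q)\ge q,\qquad
T'(q)=\frac1{\sigma(q)}+\frac{(1-q)\sigma'(q)}{\sigma(q)^2}\ge\frac1{1+\eps_0(1-s)}\quad\text{a.e.}
\end{equation}
In particular $T$ is a bi-Lipschitz homeomorphism of $(0,1)$. The next lemma says that raising the price from $q$ to $T(q)$ makes up for multiplying the charge by $s$, uniformly over all convex bodies.

\begin{lemma}\label{lem:trade}
Let $q\in(0,1)$ and $q'=T(q)$. For every convex body $K$,
\[
M_{s\,c(q')}(q',K)\le M_{c(q)}(q,K).
\]
Consequently $F_{s\,c(q')}(q',D)\ge F_{c(q)}(q,D)$ for every bounded open set $D$.
\end{lemma}

\begin{proof}
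Write $x=1-s$ and $\sigma=\sigma(q)\geq1$. Since $q'=q/\sigma+1-1/\sigma$, every polygon $P$ satisfies
\[
|K\cap P|-q'|P|=\frac1\sigma\bigl(|K\cap P|-q|P|\bigr)-\Bigl(1-\frac1\sigma\Bigr)|P\setminus K| .
\]
Dropping the last term and taking the supremum, we obtain
\begin{equation}\label{eq:shift}
M_\kappa(q',K)\le\frac1\sigma\,M_{\sigma\kappa}(q,K)\qquad\text{for all }\kappa\ge0.
\end{equation}
We apply this with $\kappa=s\,c(q')$. Because $\sigma(1-q')=1-q$, formula \eqref{eq:charge} gives
\[
\sigma\kappa=\theta\,c(q),\qquad\text{where}\quad\theta=s\cdot\frac{q'}{q}\cdot\frac{\zeta(q')}{\zeta(q)} .
\]

We claim that $s\le\theta\le1$. The first inequality holds because $q'\ge q$ and $\zeta$ is increasing. For the second, note that $q'-q=(1-q)\,x\,e(q)/\sigma\le x\,e(q)$. On $[0,1]$ we have $\zeta\ge0.185$, and the derivative of $\zeta$ is at most $0.139$. Using first $e(q)\le0.4q$ and then $e(q)\le0.21$, we find
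\[
\frac{q'}q\le1+0.4x,\qquad
\frac{\zeta(q')}{\zeta(q)}\le1+\frac{0.139\cdot0.21}{0.185}\,x\le1+0.16x .
\]
Thus $\theta\le(1-x)(1+0.4x)(1+0.16x)\le\exp(-0.44x)\le1$, as claimed.

Convexity in the charge and Lemma~\ref{lem:hexagon} now yield
\begin{align*}
M_{\theta c(q)}(q,K)
&\le\theta\,M_{c(q)}(q,K)+(1-\theta)\,M_0(q,K)\\
&\le\bigl(1+(1-\theta)e(q)\bigr)M_{c(q)}(q,K)
\le\sigma\,M_{c(q)}(q,K).
\end{align*}
The last step uses $1-\theta\le x$ and $M_{c(q)}(q,K)\ge0$. Together with \eqref{eq:shift} this proves the first assertion. The second follows by applying it to $K=\conv\overline{U_j}$ for each member of a test family.
\end{proof}

\subsection{A single cell}

To change variables by $T$ in the integral defining $Z$, we need the following property of the weight.

\begin{lemma}\label{lem:W}
The function $\chi^2$ is concave on $(-\frac12,\frac12)$. Hence $W$ is nondecreasing.
\end{lemma}

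\begin{proof}
Choose coordinates $(l,y)$ so that a side of $H$ is $(-\frac12,\frac12)\times\{0\}$ and $H\subset\{y>0\}$. By reflection, $u_H$ is smooth up to this open side. For $|l|<\frac12$ and $y>0$ we therefore have
\[
f(l,y):=\lim_{\delta\downarrow0}\delta^{-2/3}u_H(l,\delta y)^{2/3}=\bigl(\chi(l)\,y\bigr)^{2/3}.
\]
By Proposition~\ref{prop:zhang}(3), $f$ is concave on this half-strip.

Given $l_0$ and $l_1$, put $y_j=\chi(l_j)^2$, so that $f(l_j,y_j)=y_j$. If $(l,y)$ is a convex combination of $(l_0,y_0)$ and $(l_1,y_1)$, then concavity gives $f(l,y)\ge y$. This is equivalent to $\chi(l)^2\ge y$, so $\chi^2$ is concave. The assertion about $W$ follows from \eqref{eq:W}.
\end{proof}

We can now extend Proposition~\ref{prop:zhang}(2) to all larger cells while keeping the charge fixed.

\begin{proposition}\label{prop:cell}
If $D$ is bounded and open and $\lambda_{\rm aff}(D)<s\le1$, then
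\[
Z(D)\ge\frac{\Gamma}{s\,\bigl(1+\eps_0(1-s)\bigr)} .
\]
\end{proposition}

\begin{proof}
Since $Z$ is invariant under $SL_2(\R)$, we may assume that $\lambda_1(D)<s$. By Proposition~\ref{prop:zhang}(4) and scaling, $\sqrt s\,D$ contains a smooth bounded connected domain $V$ with $\lambda_1(V)=1$. We use, in this order, \eqref{eq:scaling} with monotonicity in the domain, the substitution $q'=T(q)$ with Lemma~\ref{lem:trade}, and Lemma~\ref{lem:W} with \eqref{eq:T}. All integrands are nonnegative, and we obtain
\begin{align*}
s\,Z(D)&\ge\int_0^1W(q')\,F_{s\,c(q')}(q',V)\,dq'\\
&\ge\int_0^1W(T(q))\,F_{c(q)}(q,V)\,T'(q)\,dq
\ \ge\ \frac{Z(V)}{1+\eps_0(1-s)} .
\end{align*}
Finally, $Z(V)\ge\Gamma$ by Proposition~\ref{prop:zhang}(2).
\end{proof}

\subsection{Summing over the cells}

The next lemma is Zhang's packing estimate. Since \cite[Lemma~2]{Zh} is stated only for cells of eigenvalue one, we repeat its short derivation from Proposition~\ref{prop:zhang}(5).

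\begin{lemma}\label{lem:packing}
If $D_1,\ldots,D_k$ are disjoint open subsets of a convex polygon $\Omega$ with at most six sides, then $\sum_iZ(D_i)\le|\Omega|$.
\end{lemma}

\begin{proof}
Fix $q$ and choose a test family in each cell. Let $U_1,\ldots,U_l$ be all the chosen sets, and put $K_j=\conv\overline{U_j}$. For $\delta>0$, take $C_j$ and $P_j$ as in Proposition~\ref{prop:zhang}(5). We test \eqref{eq:M} with $P_j$ for $j\le m$, and use $M_{c(q)}\ge0$ for $j>m$. This gives
\[
\sum_{j\le l}M_{c(q)}(q,K_j)\ge\sum_{j\le m}\bigl(|C_j|-q|P_j|-c(q)(n(P_j)-6)\bigr)\ge\sum_{j\le l}|U_j|-\delta-q|\Omega| .
\]
Letting $\delta\to0$ and taking suprema, we get $\sum_iF_{c(q)}(q,D_i)\le q|\Omega|$. It remains to integrate against $W$ and use Proposition~\ref{prop:zhang}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) We may assume that $\lambda_{\rm aff}(D_i)<\ell_i$ for all $i$; otherwise we multiply $\Lambda$ and all the $\ell_i$ by a common factor larger than one, and let it tend to one. Then $\lambda_{\rm aff}(\sqrt\Lambda\,D_i)<\ell_i/\Lambda\le1$. Proposition~\ref{prop:cell} and Lemma~\ref{lem:packing} give
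\[
\sum_{i=1}^k\frac{\Gamma\Lambda}{\psi_\Lambda(\ell_i)}\le\sum_{i=1}^kZ\bigl(\sqrt\Lambda\,D_i\bigr)\le\Lambda\mathcal A .
\]

(2) An $n\times n$ block of lattice translates of the family lies in a parallelogram of area $(n+C)^2\mathcal A$, where $C$ is independent of $n$. We apply (1), divide by $n^2$ and let $n\to\infty$. A regular hexagon of eigenvalue $\Lambda$ has area $\Gamma/\Lambda$, and $\psi_\Lambda(\Lambda)=\Lambda$, so the honeycomb gives equality.

(3) Tile the plane by regular hexagons of eigenvalue $\Lambda$. Their diameter is
\[
\Bigl(\frac{8}{3\sqrt3}\,\frac\Gamma\Lambda\Bigr)^{1/2}<\frac54\sqrt{\Gamma/\Lambda}.
\]
Suppose that $m$ of the open hexagons meet $\Omega$. Their closures cover $\Omega$, and their total area $m\Gamma/\Lambda$ is at most $\mathcal A$. Choose an $n\times n$ block of the tiling containing these $m$ hexagons, and replace them by $D_1,\ldots,D_k$. The resulting family is as in case (2), with covolume $n^2\Gamma/\Lambda$. Therefore
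\[
\sum_{i=1}^k\frac1{\psi_\Lambda(\ell_i)}+\frac{n^2-m}{\Lambda}\le\frac{n^2}{\Lambda},
\]
and the sum is at most $m/\Lambda\le\mathcal A/\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \eqref{eq:main} and the inequality between the harmonic and arithmetic means, $\frac1k\sum_i\psi_\Lambda(\ell_i)\ge\Gamma k/\mathcal A$. Since $\psi_\Lambda(\ell)\le\ell+\eps_0(\Lambda-\ell)$, this gives \eqref{eq:mean}.

For $s\in(0,1]$, convexity gives $1+\eps_0(1-s)\le s^{-\eps_0}$. Hence
\[
(\Lambda/\ell)^\gamma\le(\Lambda/\ell)^{1-\eps_0}\le\Lambda/\psi_\Lambda(\ell),
\]
and \eqref{eq:riesz} follows from \eqref{eq:main}. The honeycomb gives equality in both inequalities in case (2), and fine honeycombs give asymptotic equality in a square.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:weyl}]
Let $\parti=\{D_1,\ldots,D_k\}$ be a $k$-partition, and take $\ell_i=\lambda_1(D_i)$ and $\Lambda=\Lambda_\infty(\parti)$. Some cell has area at most $|\Omega|/k$, so the Faber--Krahn inequality gives
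\begin{equation}\label{eq:FK}
\Lambda\ge\frac{\pi j_{0,1}^2\,k}{|\Omega|},\qquad\text{and hence}\qquad\frac54\sqrt{\Gamma/\Lambda}\le\delta_k .
\end{equation}
Since $\Lambda_1\le\Lambda_p\le\Lambda_\infty$ and $\eps\ge\eps_0$, inequality \eqref{eq:mean} in case (3) yields
\[
\Lambda_{p,\eps}(\parti)\ge(1-\eps_0)\Lambda_1(\parti)+\eps_0\Lambda_\infty(\parti)\ge\frac{\Gamma k}{|\Omega|+\omega(\delta_k)} .\qedhere
\]
\end{proof}

\section{Upper bounds}\label{sec:upper}

The matching upper bound comes from the usual test partition.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:weyl}]
Suppose that $\omega(\delta_k)<|\Omega|$, and tile the plane by regular hexagons of area $\alpha=(|\Omega|-\omega(\delta_k))/k$. Their diameter is less than $\frac54\sqrt\alpha<\delta_k$. The set
\[
\{x\in\Omega:\dist(x,\partial\Omega)\ge\delta_k\}
\]
has area at least $k\alpha$, so at least $k$ closed hexagons meet it. All of these lie in $\Omega$. The interiors of any $k$ of them form a partition in which every eigenvalue equals $\Gamma/\alpha$. This proves the upper bound in \eqref{eq:twosided}.

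The asymptotic statements follow because $\omega(\delta)\to|\partial\Omega|$ as $\delta\to0$, and $\omega(\delta)=\mathcal O(\delta)$ if $\Omega$ is Lipschitz.
\end{proof}

\section{Asymptotic behaviour of nearly optimal partitions}\label{sec:behaviour}

Here we use the fact that Theorem~\ref{thm:main} holds for $\lambda_{\rm aff}$, and not only for $\lambda_1$.

\begin{proof}[Proof of Theorem~\ref{thm:behaviour}]
Let $\parti_k=\{D_1,\ldots,D_k\}$, and abbreviate $\Lambda_1=\Lambda_1(\parti_k)$ and $\Lambda=\Lambda_\infty(\parti_k)$. Put $d_i=\lambda_1(D_i)-\lambda_{\rm aff}(D_i)\ge0$. Applying \eqref{eq:mean} with $\ell_i=\lambda_{\rm aff}(D_i)$, and using \eqref{eq:FK}, we obtain
\[
\Lambda_{p,\eps}(\parti_k)-\frac{\Gamma k}{|\Omega|+\omega(\delta_k)}
\ge(\eps-\eps_0)(\Lambda-\Lambda_1)+\frac{1-\eps_0}k\sum_{i=1}^kd_i .
\]
The left-hand side is $\mathcal O(\sqrt k)$ by Theorem~\ref{thm:weyl}, and both terms on the right are nonnegative. Dividing by $\Lambda$ and using \eqref{eq:FK} again, we find
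\begin{equation}\label{eq:small}
1-\frac{\Lambda_1}{\Lambda}=\mathcal O(k^{-1/2}),\qquad\frac1k\sum_{i=1}^k\frac{d_i}\Lambda=\mathcal O(k^{-1/2}).
\end{equation}
The first of these is the first assertion.

For the second, let $u_i$ be the chosen eigenfunction of $D_i$ and set $S_i=\int\nabla u_i\otimes\nabla u_i$. This matrix is positive definite with trace $\lambda_1(D_i)$. For $A\in SL_2(\R)$, the test function $u_i\circ A^{-1}$ gives $\lambda_1(AD_i)\le\operatorname{tr}(A^{-\mathsf T}S_iA^{-1})$. The choice $A=(\det S_i)^{-1/4}S_i^{1/2}$ shows that
\[
\lambda_{\rm aff}(D_i)\le2\sqrt{\det S_i}=\lambda_1(D_i)\sqrt{1-a(D_i)^2}.
\]
Thus $\lambda_1(D_i)\,a(D_i)^2\le2d_i$. Since $a(D_i)\le1$, it follows that
\[
a(D_i)^2\le\frac{2d_i}\Lambda+\Bigl(1-\frac{\lambda_1(D_i)}\Lambda\Bigr).
\]
Averaging over $i$ and using \eqref{eq:small} completes the proof.
\end{proof}

\section{An example}\label{sec:example}

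Let $\eps_*$ be the infimum of the nonnegative numbers which can replace $\eps_0$ in Theorem~\ref{thm:main}(1). Packings by discs of different sizes show that $\eps_*$ is positive.

\begin{example}
By Vitali's covering theorem, finitely many disjoint discs $D_i$ can cover an area of at least $1-\delta$ in the unit square, for any $\delta>0$. Their eigenvalues $\ell_i=\pi j_{0,1}^2/|D_i|$ satisfy, for all $\eta\ge0$ and $\Lambda\ge\max_i\ell_i$,
\[
\sum_i\frac1{\ell_i\bigl(1+\eta(1-\ell_i/\Lambda)\bigr)}\ge\frac{1-\delta}{(1+\eta)\,\pi j_{0,1}^2}.
\]
Letting $\delta\to0$ and combining this with Theorem~\ref{thm:main}, we conclude that
\[
0.023<\frac{\Gamma}{\pi j_{0,1}^2}-1\le\eps_*\le\eps_0<0.21 .
\]
For small $\delta$, a fixed packing of this kind also violates \eqref{eq:riesz} for $\gamma=1$, and so for all $\gamma$ close to one. The largest exponent for which \eqref{eq:riesz} holds therefore lies in $[1-\eps_0,1)$.
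\end{example}

\begin{remark}
The example concerns sums of reciprocals of eigenvalues. It is no obstruction to \eqref{eq:mean} with $\eps_0$ replaced by zero, which would give the Caffarelli--Lin conjecture. In our proof the value of $\eps_0$ enters only through Lemma~\ref{lem:hexagon}, where the convex bodies are arbitrary. To lower it substantially, one would want to use the fact that they arise from cells which almost attain equality in Proposition~\ref{prop:zhang}(2).
\end{remark}

\appendix

\section{Geometric inequalities}

\begin{proposition}\label{prop:classical}
Let $K$ be a planar convex body and $D\subset\R^2$ a nonempty bounded open set.
\begin{enumerate}[(1)]
\item $K$ contains a convex polygon with at most six sides and area at least $\frac{3\sqrt3}{2\pi}|K|=|K|/(1+\eps_0)$.
\item $K$ is contained in a convex polygon with at most six sides and area at most $\frac2{\sqrt3}|K|$.
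\item $|D|\,\lambda_1(D)\ge\pi j_{0,1}^2=18.168\ldots$, with equality for discs.
\end{enumerate}
\end{proposition}

Part (1) is the case $n=6$ of a theorem of Sas \cite{Sa}. Part (2) is the case $n=6$ of a theorem of Ismailescu \cite[Corollary~1.3]{Is}. Part (3) is the Faber--Krahn inequality; see \cite[Theorem~3.2.1]{He}.

\end{document}
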